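\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\begin{center}
{\LARGE Global Solutions and the Vanishing Diffusion Limit\\[2mm]
for a Model of Biological Network Formation}
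\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 5mm

\noindent{\bf Abstract.}
The network formation model of Hu and Cai couples a Poisson equation for the pressure to an
evolution equation for a conductance vector. Haskovec, Markowich and Perthame constructed global weak
solutions for positive diffusivity $D$. They asked for an existence theorem at $D=0$ and for the limit
$D\to0$ in more than one dimension. We address both questions in two and three dimensions, for data
and sources of any size.

For relaxation exponents $\gamma>1$ we prove that the conductances are strongly compact as $D\to0$.
For every datum of finite energy, each limit solves the system with $D=0$ globally in time, as a
differential inclusion that allows for non-uniqueness in the Poisson equation. For a dense
$G_\delta$ set of data the pressure is unique at all times, and the limits are global weak solutions.
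For all $\gamma\ge1$, any datum of finite energy generates a global weak solution with $D=0$ after it
is set to zero on a suitable set of arbitrarily small measure.
\vskip 4mm

\noindent{\bf Key words:} Network formation; Weak solutions; Vanishing diffusion; Compensated
compactness; Homogenization; Baire category\\
\noindent{\bf Math. Class. No.:} 35D30; 35B25; 35B27; 92C42

\section{Introduction}

Leaf veins and blood vessels adjust their conductances to the flow that they carry. Hu and Cai
\cite{HC13,HC19} described this feedback by a local adaptation rule. Its continuum version is a system
for a scalar pressure $p(t,x)$ and a conductance vector $m(t,x)$,
\begin{align}
 -\nabla\cdot[(I+m\otimes m)\nabla p]&=S, \label{eq1}\\
 \partial_t m-D^2\Delta m&=c^2(m\cdot\nabla p)\nabla p-|m|^{2(\gamma-1)}m, \label{eq2}
\end{align}
with $D\ge0$, $c>0$ and $\gamma\ge1$. Throughout, $\Omega\subset\R^d$, $d\in\{2,3\}$, is a smooth
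bounded domain and the source $S\in L^2(\Omega)$ does not depend on time. We prescribe $m(0)=m^I$ and
$p=0$ on $\partial\Omega$. If $D>0$ we also prescribe $m=0$ on $\partial\Omega$. Replacing $(p,S)$ by
$(cp,cS)$, we take $c=1$. The right-hand side of \eqref{eq2} is then $f(m,\nabla p)$, where
\[
 f(m,v):=(m\cdot v)v-|m|^{2(\gamma-1)}m .
\]

For $m\in L^2(\Omega)^d$, the natural space for the pressure is the Hilbert space
\[
 W_m:=\{\phi\in H^1_0(\Omega):\ m\cdot\nabla\phi\in L^2(\Omega)\},\qquad
 \|\phi\|_{W_m}^2:=\int_\Omega\big(|\nabla\phi|^2+|m\cdot\nabla\phi|^2\big)\dd x .
\]
Let $p[m]$ be the Lax--Milgram solution of \eqref{eq1} in $W_m$. Formally, the system is the $L^2$
gradient flow of
\[
 \E_D(m):=\frac12\int_\Omega\Big(D^2|\nabla m|^2+\frac{|m|^{2\gamma}}{\gamma}
 +|m\cdot\nabla p[m]|^2+|\nabla p[m]|^2\Big)\dd x .
\]
A \emph{global weak solution} is a function $m\in C([0,\infty);L^2(\Omega)^d)$ with $m(0)=m^I$, taking
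values in $H^1_0(\Omega)^d$ if $D>0$, which satisfies \eqref{eq2} in distributions with $p=p[m(t)]$ and
obeys
\begin{equation}\label{energy}
 \E_D(m(t))+\int_0^t\!\!\int_\Omega|\partial_t m|^2\dd x\dd s\le\E_D(m^I)<\infty
 \qquad\text{for all }t\ge0 .
\end{equation}

Haskovec, Markowich and Perthame \cite[Theorem 1]{HMP} proved that for $D>0$ such a solution exists for
every $m^I\in H^1_0\cap L^{2\gamma}$. This was extended to $\gamma\ge1/2$ in \cite{HMPS}. For $D>0$,
partial regularity was obtained in \cite{LX}, and in two dimensions H\"older continuity in \cite{Xu}
and uniform bounds for large $D$ in \cite{CLX}. The network patterns constructed in
\cite[Section 6]{HMP}, however, are steady states for $D=0$. The limit $D\to0$ was carried out in
\cite[Section 7]{HMP} for $d=1$, by means of a $BV$ estimate. Its multidimensional version and an
existence theorem for $D=0$ are posed as open problems in \cite[Section 8]{HMP}. We know of no global
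result for large data on either problem. In related models the unknown is the tensor or scalar
conductivity itself, so that the pumping energy is convex \cite{HMPi,HMZ}. This convexity is not
available in the variable $m$.

Two things are lost at $D=0$. The energy no longer controls any spatial derivative of $m$. Moreover,
for $m\in L^{2\gamma}$ equation \eqref{eq1} may have several solutions of finite energy
(Remark~\ref{rem:gap}). Since there is no bound on $\partial_t p$, approximate pressures might
oscillate in time between these solutions.

In Section~\ref{sec:ex} we extend the existence theorem of \cite{HMP} to $D=0$. For $\gamma>1$ and
every $m^I\in L^{2\gamma}$ we construct a global \emph{relaxed} solution, whose velocity is an average
of $f(m,\nabla p)$ over solutions $p$ of \eqref{eq1}. For generic data we show that no averaging
occurs, so that these are weak solutions. We also obtain weak solutions in the whole range
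$\gamma\ge1$ after removing an arbitrarily small part of the datum. We do not prove that every datum
has a weak solution. In Section~\ref{sec:limit} we pass to the limit $D\to0$ for $\gamma>1$ and all
data. In Section~\ref{sec:strong} we show that relaxed solutions agree with strong solutions as long
as the latter exist.

Our starting point is an inequality that compares the nonlinearity of \eqref{eq2} with that of
\eqref{eq1}. Its constants depend on only one of the two states.

\begin{lemma}\label{lem:alg}
Let $m,v,a,g\in\R^d$, $A\ge|a|$ and $Q:=[(I+m\otimes m)v-(I+a\otimes a)g]\cdot(v-g)$. Then
\begin{align}
 |v-g|^2+|m\cdot v-a\cdot g|^2&\le2Q+(1+A^2)|g|^2|m-a|^2, \label{alg1}\\
 [f(m,v)-f(a,g)]\cdot(m-a)&\le2(1+A)Q+2(1+A)^3|g|^2|m-a|^2. \label{alg2}
\end{align}
\end{lemma}

\begin{proof}
Put $w=m-a$, $h=v-g$, $q=a\cdot g$ and $r=m\cdot v-q$. We have $(m\cdot v)m-qa=rm+qw$ and
$m\cdot h=r-w\cdot g$. Hence
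\[
 Q=|h|^2+r^2-r\,w\cdot g+q\,w\cdot h\ge\tfrac12(|h|^2+r^2)-\tfrac12(|g|^2+q^2)|w|^2,
\]
which gives \eqref{alg1}. Similarly $(m\cdot v)v-qg=rv+qh$ and $w\cdot v=r-a\cdot h$. The map
$m\mapsto|m|^{2(\gamma-1)}m$ is monotone, so the left-hand side of \eqref{alg2} is at most
\[
 r^2-r\,a\cdot h+q\,w\cdot h\le(1+A)(|h|^2+r^2)+A^2|g|^2|w|^2 .
\]
Now insert \eqref{alg1}.
\end{proof}

The term $Q$ has div--curl structure and can be discarded in weak limits. What remains of
\eqref{alg2} is a Gronwall inequality for the oscillations of $m$ at each fixed $x$, which needs only
$\nabla p\in L^2$. To make the pressure unique we use the fact that, for $D=0$, the conductance stays
zero where it is zero initially. We set the datum to zero on a fine family of thin spherical shells.
The effective Poisson equation is then uniformly elliptic, however large $m$ becomes inside the shells.

Several of the tools are borrowed. Propagating compactness through an inequality for a defect measure
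is familiar from compressible fluids \cite{Lions}. The oscillating test functions are those of Murat
and Tartar \cite{Tartar}, and the coated spheres are due to Hashin and Shtrikman \cite{HS}. The use of
Sobolev's inequality on well chosen spheres in a div--curl lemma follows Briane and Casado-D\'\i az
\cite{BC}. Relaxed solutions are modelled on Filippov's \cite{Fil}. For an early generic existence
theorem for differential equations, see \cite{LY}.

We write $\|\cdot\|_r$ for the norm of $L^r=L^r(\Omega)$, for scalar and vector functions alike.
Measures in $x$ are Radon measures on $\overline\Omega$, and $\mu^{\ac}$ is the density of the
absolutely continuous part of $\mu$. The constant $C$ may change from line to line.

\section{Global existence without diffusion}\label{sec:ex}

Testing \eqref{eq1} with $(\pm p[m]-k)_+\in W_m$ and applying Stampacchia's iteration \cite{St}, we
get $\|p[m]\|_\infty\le K$, because $2>d/2$. The constant $K$ depends only on $\Omega$ and $\|S\|_2$.

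\begin{defin}
For $m\in L^2$, the set $\cP(m)$ of \emph{admissible pressures} consists of all $p\in W_m$ with
$|p|\le K$ whose flux $j=(I+m\otimes m)\nabla p\in L^1$ satisfies $-\nabla\cdot j=S$ in
$\cD'(\Omega)$ and
\begin{equation}\label{local}
 \int_\Omega\varphi\,j\cdot\nabla p\dd x\le\int_\Omega(S\varphi p-p\,j\cdot\nabla\varphi)\dd x
 \qquad\text{for all Lipschitz }\varphi\ge0\text{ on }\overline\Omega .
\end{equation}
\end{defin}

The choice $\varphi=1$ gives $\|p\|_{W_m}^2\le\int Sp\dd x\le C\|S\|_2^2$. Thus all admissible
pressures lie in a fixed closed ball $\cK$ of $H^1_0$. We give $\cK$ the $L^2$ metric, in which it is
compact.

\begin{defin}
A \emph{relaxed solution} for $D=0$ with datum $m^I\in L^{2\gamma}$ is a function
$m\in C([0,\infty);L^2)$, with $m(0)=m^I$ and $\partial_tm\in L^2((0,\infty)\times\Omega)$, that has
the following property. There is a measurable family of probability measures $\nu_t$ on $\cK$ such
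that, for a.e.\ $t>0$, $\nu_t(\cP(m(t)))=1$ and
\begin{gather}
 \partial_tm(t)=\int f(m(t),\nabla p)\dd\nu_t(p), \label{rel1}\\
 \frac{\|m(t)\|_{2\gamma}^{2\gamma}}{2\gamma}+\frac12\int\!\!\int_\Omega Sp\dd x\dd\nu_t(p)
 +\int_0^t\!\!\int\|f(m(s),\nabla p)\|_2^2\dd\nu_s(p)\dd s\le\E_0(m^I). \label{rel2}
\end{gather}
\end{defin}

Each pressure in \eqref{rel1} solves \eqref{eq1} exactly, with the same function $m(t)$. The average
is therefore trivial whenever \eqref{eq1} has a unique solution, for instance when $m(t)$ is bounded.
Weak solutions are relaxed solutions, with $\nu_t$ the Dirac mass at $p[m(t)]$.

\begin{theorem}[Global existence for $D=0$]\label{thm:main}
Let $D=0$ and $S\in L^2(\Omega)$.
\begin{itemize}
\item[(a)] If $\gamma>1$, every $m^I\in L^{2\gamma}(\Omega)^d$ has a global relaxed solution.
\item[(b)] If $\gamma>1$, there is a dense $G_\delta$ set $\cG\subset L^{2\gamma}(\Omega)^d$ such that
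every relaxed solution with datum in $\cG$ is a global weak solution.
\item[(c)] Let $\gamma\ge1$, $m^0\in L^{2\gamma}(\Omega)^d$ and $\eps>0$. There is a measurable set
$E\subset\Omega$ with $|\Omega\setminus E|<\eps$ such that $m^I=\mathbf 1_Em^0$ has a global weak
solution.
\end{itemize}
The solutions in (b) and (c) satisfy $\cP(m(t))=\{p[m(t)]\}$ for all $t\ge0$, and both $\nabla p$ and
$m\cdot\nabla p$ belong to $C([0,\infty);L^2)$.
\end{theorem}

All three parts follow from one compactness statement, Proposition~\ref{prop}. The next three
subsections prepare its proof.

\subsection{Analysis of the Poisson equation}

\begin{lemma}\label{lem:P}
Let $m\in L^2$.
\begin{itemize}
\item[(i)] $p[m]\in\cP(m)$, and $\int Sp\dd x\le\int Sp[m]\dd x$ for all $p\in\cP(m)$.
\item[(ii)] If $m\in L^\infty$ or $m\in H^1_0$, then $p[m]$ is the only distributional solution of
\eqref{eq1} in $W_m$.
\item[(iii)] Let $m_n\to m$ in $L^2$, $p_n\in\cP(m_n)$ and $p_n\to p$ in $\cK$. Then $p\in\cP(m)$. If
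$p=p[m]$, then $\nabla p_n\to\nabla p$ and $m_n\cdot\nabla p_n\to m\cdot\nabla p$ strongly in $L^2$.
\item[(iv)] $\E_0$ is upper semicontinuous on $L^{2\gamma}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $p[m]$ is bounded, $\varphi p[m]\in W_m$, and \eqref{local} holds with equality. For
$p\in\cP(m)$ we have $\|p\|_{W_m}^2\le\int Sp\dd x=\langle p[m],p\rangle_{W_m}$. Hence
$\|p\|_{W_m}\le\|p[m]\|_{W_m}$, and $\int Sp\dd x\le\|p[m]\|^2_{W_m}=\int Sp[m]\dd x$.

(ii) It suffices to show that $C_c^\infty(\Omega)$ is dense in $W_m$. This is clear for bounded $m$.
Let $m\in H^1_0$ and $\phi\in W_m$. By truncation we may assume that $\phi$ is bounded. Let
$\eta_\eps$ be standard cutoffs that vanish within distance $\eps$ of $\partial\Omega$. Hardy's
inequality gives $\phi\nabla\eta_\eps\to0$ and $m\cdot\nabla\eta_\eps\to0$ in $L^2$, so we may also
assume that $\phi$ has compact support. For $m\in H^1$, bounded $\phi$ and mollifiers $\rho_\eps$, the
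commutator lemma \cite[Lemma II.1]{DL} states that
$m\cdot\nabla(\phi*\rho_\eps)-(m\cdot\nabla\phi)*\rho_\eps\to0$ in $L^2_{\rm loc}$. Thus
$\phi*\rho_\eps\to\phi$ in $W_m$.

(iii) We have $\nabla p_n\wto\nabla p$ and $m_n\cdot\nabla p_n\wto m\cdot\nabla p$ in $L^2$. Also
$p_nm_n\to pm$ in $L^2$, since $|p_n|\le K$. Therefore the fluxes satisfy $j_n\wto j$ and
$p_nj_n\wto pj$ in $L^1$. The left-hand side of \eqref{local} is lower semicontinuous, so
$p\in\cP(m)$. If $p=p[m]$, then $\limsup\|p_n\|_{W_{m_n}}^2\le\int Sp\dd x=\|p\|_{W_m}^2$, and the
two weak convergences in $L^2$ are strong.

(iv) This follows from (i), (iii) and the compactness of $\cK$.
\end{proof}

We record a consequence. Let $m$ be a relaxed solution such that $\cP(m(t))$ has one element for each
$t\in[0,T]$. By (iii), $\nabla p[m]$ and $m\cdot\nabla p[m]$ are continuous on $[0,T]$ with values in
$L^2$. Then \eqref{rel1} becomes \eqref{eq2}, and \eqref{rel2} gives \eqref{energy} for a.e.\ $t$, hence
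for all $t\le T$ by lower semicontinuity. In short,
\begin{equation}\label{single}
 \diam\cP(m(t))=0\ \text{ for all }t\le T\quad\Longrightarrow\quad
 m\text{ is a weak solution on }[0,T].
\end{equation}

\begin{remark}\label{rem:gap}
Statement (ii) can fail for $m\in L^{2\gamma}$. This is a Lavrentiev phenomenon of the kind studied in
\cite{Zh,BDS}. Let $\Omega$ be the unit ball of $\R^3$, $\gamma<3$, and $m=|x|^{-\alpha-1}x$ with
$\frac12<\alpha<\frac3{2\gamma}$. The functional
\[
 \phi\mapsto\int_{\mathbb S^2}\omega_1\int_0^1\partial_r\phi(r\omega)\dd r\dd\omega
\]
is bounded by $\||x|^{\alpha-2}\|_2\|m\cdot\nabla\phi\|_2$ and vanishes on $C_c^\infty(\Omega)$. It
does not vanish at $(1-|x|)x_1/|x|\in W_m$. So the orthogonal complement of $C_c^\infty(\Omega)$ in
$W_m$ is nontrivial, and its elements solve \eqref{eq1} with $S=0$.
\end{remark}

\subsection{Approximate solutions}

Let $\Pi$ be the operator of averaging over the cells of a finite partition of $\Omega$ into sets of
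positive measure, and let $|\Pi|$ be the largest diameter of a cell. If $|\Pi_n|\to0$, then
$\Pi_n\to I$ strongly on $L^r$ for $r<\infty$. Also $\Pi_nX_n-X_n\wsto0$ as measures whenever $X_n$ is
bounded in $L^1$.

On the finite dimensional space $\{m=\Pi m\}$ the map $m\mapsto p[m]\in H^1_0$ is smooth.
Differentiating the identity
$\|p[m]\|_{W_m}^2=\max_\phi(2\int S\phi\dd x-\|\phi\|_{W_m}^2)$, we find that the gradient flow of
$\E_0$ on this space is
\begin{equation}\label{gal}
 \partial_tm=\Pi f(m,\nabla p[m]).
\end{equation}
Since $\E_0$ is coercive, solutions of \eqref{gal} are global, and they satisfy \eqref{energy} with
$D=0$. We call them \emph{Galerkin solutions}.

An \emph{approximate solution} is a weak solution with $D>0$, a relaxed solution, or a Galerkin
solution. We set $D=0$ in the last two cases, and $\Pi=I$, $|\Pi|=0$ in the first two. In the first
and third cases, $\nu_t$ is the Dirac mass at $p[m(t)]$. Every approximate solution then satisfies
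\eqref{rel1}--\eqref{rel2}, with $\E_D(m(0))$ in place of $\E_0(m^I)$ and with $f(m,\nabla p)$ replaced
by
\begin{equation}\label{velocity}
 u=D^2\Delta m+\Pi f(m,\nabla p).
\end{equation}
If $D=0$, we have $\partial_t|m|^2\le2|m|^2\int\Pi|\nabla p|^2\dd\nu_t$. The last factor is locally
integrable in $t$ for a.e.\ $x$. Consequently
\begin{equation}\label{zero}
 m(t)=0\ \text{ a.e.\ on }\{m(0)=0\}\qquad\text{for all }t\ge0,\text{ if }D=0 .
\end{equation}

\subsection{Oscillations at a fixed time}\label{sec:osc}

Fix $\theta\in(0,1)$ and put $\beta=(1-\theta)/d$. Let $\chi$ be the indicator function of the ball
$\{|x|<\theta^{1/d}\}$. Let $\psi$ be the radial solution of $\Delta\psi=\chi-\theta$ in the unit ball
with zero boundary values. Since $\chi-\theta$ has mean zero, $\nabla\psi$ also vanishes on the unit
sphere, and the extension of $\psi$ by zero belongs to $W^{2,\infty}(\R^d)$. For each $n$, cover
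$\Omega$ up to a null set by disjoint balls $B(x_i,\rho_i)\subset\Omega$ with $\rho_i\le1/n$, and set
\[
 \chi_n(x)=\sum_i\chi\Big(\frac{x-x_i}{\rho_i}\Big),\qquad
 \psi_n(x)=\sum_i\rho_i^2\,\psi\Big(\frac{x-x_i}{\rho_i}\Big).
\]
Then $\psi_n$ is bounded in $W^{2,\infty}$, $\nabla\psi_n\to0$ uniformly, and in $\Omega$
\begin{equation}\label{HS}
 \Delta\psi_n=\chi_n-\theta,\qquad\nabla^2\psi_n=\beta I\ \text{ on }\{\chi_n=1\},\qquad
 |\{\chi_n=0\}|=(1-\theta)|\Omega| .
\end{equation}
In particular $\chi_n\wsto\theta$ in $L^\infty$. We also allow $\theta=1$, with $\beta=0$, $\chi_n=1$
and $\psi_n=0$. Below, $n$ may run through any infinite set of integers.

In this subsection we assume that $\theta<1$ or $\gamma>1$. We consider functions $m_n=\chi_nm_n$,
bounded in $L^{2\gamma}$, and pressures $p_n\in\cP(m_n)$ with fluxes $j_n$, such that
\begin{equation}\label{static}
 m_n\wto\theta m\ \text{ in }L^2,\qquad|m_n|^2\wsto\theta|m|^2+\delta\ \text{ as measures},\qquad
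 p_n\to p\ \text{ in }\cK .
\end{equation}
The measure $\delta$ is the limit of $|m_n-\chi_nm|^2$, so it is nonnegative. Passing to a
subsequence, we may assume that $j_n\to\bar j$ in $\cD'(\Omega)$ and $j_n\cdot\nabla p_n\wsto e\ge0$
as measures. Then $-\nabla\cdot\bar j=S$. Since $j_n$ is bounded in $L^1$, Lipschitz functions
$\phi_n$ that tend to zero uniformly satisfy
\begin{equation}\label{parts}
 j_n\cdot\nabla\phi_n=\nabla\cdot(\phi_nj_n)+S\phi_n\to0\qquad\text{in }\cD'(\Omega).
\end{equation}
The fluxes need not be bounded in $L^2$, so the classical div--curl lemma does not apply. The
following inequality replaces it.

\begin{lemma}\label{lem:divcurl}
We have $\bar j\in L^1$ and $e^{\ac}\le\bar j\cdot\nabla p$ a.e. If $\theta<1$, then $e$ is absolutely
continuous.
\end{lemma}

\begin{proof}
\emph{The case $\theta<1$.} For $\varphi\in C^\infty(\R^d)$ put
$\varphi_n(x)=\varphi(x-\beta^{-1}\nabla\psi_n(x))$. These functions are uniformly Lipschitz on
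$\overline\Omega$ and converge uniformly to $\varphi$. By \eqref{HS}, $\nabla\varphi_n=0$ on
$\{\chi_n=1\}$. Hence $j_n\cdot\nabla\varphi_n=\nabla p_n\cdot\nabla\varphi_n$ is bounded in $L^2$, and
by \eqref{parts} its weak limit is $\bar j\cdot\nabla\varphi$. Taking $\varphi$ linear shows that
$\bar j\in L^2$. For $\varphi\ge0$, we use $\varphi_n$ in \eqref{local} and obtain
\[
 \int\varphi\dd e\le\int_\Omega(S\varphi p-p\,\bar j\cdot\nabla\varphi)\dd x
 =\int_\Omega\varphi\,\bar j\cdot\nabla p\dd x .
\]

\emph{The case $\theta=1$, $\gamma>1$.} Now $j_n\wto\bar j$ in $L^\sigma$, where
$\sigma=2\gamma/(\gamma+1)>1$. Since $|p_n|\le K$, we have $p_n\to p$ in the dual space $L^{\sigma'}$.
So \eqref{local} gives $\int\varphi\dd e\le\int(S\varphi p-p\,\bar j\cdot\nabla\varphi)\dd x$ for
Lipschitz $\varphi\ge0$.

Let $x_0\in\Omega$ be an $L^2$ Lebesgue point of $\nabla p$ and $S$, and an $L^\sigma$ Lebesgue point
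of $\bar j$, at which $e(B_\rho)/|B_\rho|\to e^{\ac}(x_0)$. Here $B_\rho=B(x_0,\rho)$. Almost every
point has these properties. For small $R$, let $\ell$ be the affine function with gradient
$\xi=\nabla p(x_0)$ for which $\tilde p=p-\ell$ has mean zero on $B_{2R}$. We subtract the equation
$-\nabla\cdot\bar j=S$, tested with $\varphi\ell$, and let radial cutoffs $\varphi$ increase to
$\mathbf 1_{B_\rho}$. For a.e.\ $\rho<2R$ this gives
\begin{equation}\label{sphere}
 e(B_\rho)\le\int_{B_\rho}(\bar j\cdot\xi+S\tilde p)\dd x+\int_{\partial B_\rho}|\tilde p|\,|\bar j| .
\end{equation}
By Poincar\'e's inequality, $\int_{B_{2R}}(|\nabla\tilde p|^2+R^{-2}\tilde p^2)\dd x=o(R^d)$ as
$R\to0$. We can thus choose $\rho\in(R,2R)$ for which \eqref{sphere} holds,
$\tilde p\in H^1(\partial B_\rho)$, and
\[
 \int_{\partial B_\rho}(|\nabla\tilde p|^2+R^{-2}\tilde p^2)=o(R^{d-1}),\qquad
 \int_{\partial B_\rho}|\bar j|^\sigma=O(R^{d-1}).
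\]
The sphere has dimension at most two, so $H^1(\partial B_\rho)$ embeds in
$L^{\sigma'}(\partial B_\rho)$. By scaling,
$\|\tilde p\|_{L^{\sigma'}(\partial B_\rho)}=o(R^{1+(d-1)/\sigma'})$. The boundary term in
\eqref{sphere} is therefore $o(R^d)$, and so is the integral of $S\tilde p$. Divide by $|B_\rho|$ and
let $R\to0$.
\end{proof}

\begin{lemma}\label{lem:osc}
(i) If $\theta<1$ and $\delta=0$, then $p$ is the unique solution in $H^1_0$ of the uniformly elliptic
equation
\begin{equation}\label{hom}
 -\nabla\cdot\Big[\Big(I+\frac{\theta\,m\otimes m}{1+\beta|m|^2}\Big)\nabla p\Big]=S .
\end{equation}
(ii) Let $u_n=D_n^2\Delta m_n+\Pi_nf(m_n,\nabla p_n)$, where $D_n+|\Pi_n|\to0$ and $\Pi_nm_n=m_n$.
Whenever $D_n>0$, assume that $\Pi_n=I$, $m_n\in H^1_0$ and $D_n\|\nabla m_n\|_2\le C$. Suppose that
$u_n\wto u$ in $L^2$ and $m_n\cdot u_n\wsto z$ as measures. Then the singular part of $z$ is
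nonpositive, and
\begin{equation}\label{key}
 z^{\ac}-m\cdot u\le2(1+|m|)^3|\nabla p|^2\,\delta^{\ac}\qquad\text{a.e.\ in }\Omega .
\end{equation}
If moreover $\theta=1$ and $\delta=0$, then $u=f(m,\nabla p)$.
\end{lemma}

\begin{proof}
For a sequence $X_n$ bounded in $L^1$, let $[X_n]$ be the density of the absolutely continuous part of
its limit in the sense of measures. Only countably many sequences occur, so we may assume that all
these limits exist. The bracket is linear and preserves order. Hence it satisfies the Cauchy--Schwarz
inequality a.e.

\emph{Step 1: test fields.} Fix $a,\xi\in\mathbb Q^d$. Put $g=(I+\beta a\otimes a)^{-1}\xi$ and
$q=a\cdot g$, so that
\[
 g=\xi-\beta qa,\qquad q=\frac{a\cdot\xi}{1+\beta|a|^2},\qquad|g|\le|\xi| .
\]
By \eqref{HS}, the gradient field $g_n=\xi-q\nabla(a\cdot\nabla\psi_n)$ equals $g$ on $\{\chi_n=1\}$.
The associated flux
\[
 J_n=(I+\chi_n\,a\otimes a)g_n=g_n+\chi_nqa
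\]
is bounded and divergence free, and $J_n\wsto J:=\xi+\theta qa$. Put $w_n=m_n-\chi_na$,
$h_n=\nabla p_n-g_n$ and $Q_n=(j_n-J_n)\cdot h_n$. In $\cD'(\Omega)$ we have
$j_n\cdot g_n\to\bar j\cdot\xi$, by \eqref{parts}, and
\[
 J_n\cdot h_n=\nabla\cdot\big((p_n-\xi\cdot x+q\,a\cdot\nabla\psi_n)J_n\big)\to J\cdot(\nabla p-\xi).
\]
Together with Lemma~\ref{lem:divcurl} and \eqref{static}, this yields
\begin{equation}\label{brackets}
 [Q_n]\le(\bar j-J)\cdot(\nabla p-\xi),\qquad[w_n]=\theta(m-a),\qquad
 [|w_n|^2]=\delta^{\ac}+\theta|m-a|^2 .
\end{equation}
We apply Lemma~\ref{lem:alg} to the states $(m_n,\nabla p_n)$ and $(\chi_na,g_n)$, with $A=|a|$. Note
that $|g_n||w_n|\le|\xi||w_n|$, because $w_n$ vanishes where $\chi_n$ does. All relations between
brackets hold outside one null set, independent of $(a,\xi)$. For $x$ outside this set we shall let
\begin{equation}\label{freeze}
 (a,\xi)\to(m(x),\nabla p(x)).
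\end{equation}
The right-hand sides in \eqref{brackets} then tend to $0$, $0$ and $\delta^{\ac}(x)$.

\emph{Step 2: the case $\delta=0$.} Put $r_n=m_n\cdot\nabla p_n-\chi_nq$. By \eqref{alg1} and
\eqref{brackets}, $[|h_n|^2+r_n^2+|w_n|^2](x)$ tends to zero under \eqref{freeze}. We have
$j_n-J_n=h_n+r_nm_n+qw_n$, so the Cauchy--Schwarz inequality gives $\bar j(x)-J\to0$. Thus $\bar j$ is
the flux in \eqref{hom}. This proves (i), since the matrix in \eqref{hom} lies between $I$ and
$(1+\theta/\beta)I$.

If $\theta=1$, then $(m_n\cdot\nabla p_n)\nabla p_n=(q+r_n)(\xi+h_n)$, and the same argument shows that
the bracket of this product is $(m\cdot\nabla p)\nabla p$. Also $m_n\to m$ in $L^2$ with a bound in
$L^{2\gamma}$, so $|m_n|^{2(\gamma-1)}m_n$ converges in $L^1$. With $f_n:=f(m_n,\nabla p_n)$, we get
\begin{equation}\label{ident}
 [f_n]=f(m,\nabla p)\qquad\text{if }\theta=1\text{ and }\delta=0 .
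\end{equation}

\emph{Step 3: proof of (ii).} The sequences $f_n$ and
$m_n\cdot f_n=|m_n\cdot\nabla p_n|^2-|m_n|^{2\gamma}$ are bounded in $L^1$. Since
$D_n^2\Delta m_n\to0$ in $\cD'(\Omega)$, we have $u=[f_n]$. So \eqref{ident} gives the last assertion.

If $D_n>0$, the definition of $u_n$ shows that $\Delta m_n$ and $m_n\cdot\Delta m_n$ are integrable.
Let $0\le\varphi\in C^1(\overline\Omega)$. We test $\Delta m_n$ with
$\varphi m_n\min(1,k/|m_n|)\in H^1_0\cap L^\infty$ and let $k\to\infty$. This gives
\[
 D_n^2\int_\Omega\varphi\,m_n\cdot\Delta m_n\dd x=-D_n^2\int_\Omega\nabla m_n:\nabla(\varphi m_n)\dd x
 \le CD_n\|\nabla\varphi\|_\infty .
\]
In all cases $m_n\cdot\Pi_nf_n=\Pi_n(m_n\cdot f_n)$. It follows that $z\le\lim m_n\cdot f_n\le e$ as
measures. For $\theta<1$ the singular part of $z$ is therefore nonpositive, by
Lemma~\ref{lem:divcurl}. For $\gamma>1$ it vanishes, because $m_n\cdot u_n$ is bounded in
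$L^{2\gamma/(\gamma+1)}$.

Finally, $f_n$ and $w_n$ vanish where $\chi_n$ does, so \eqref{alg2} gives
\[
 f_n\cdot(m_n-a)\le f(a,g)\cdot w_n+2(1+|a|)Q_n+2(1+|a|)^3|\xi|^2|w_n|^2 .
\]
The bracket of the left-hand side is at least $z^{\ac}-a\cdot u$. We take brackets, insert
\eqref{brackets} and pass to the limit \eqref{freeze}. The result is \eqref{key}.
\end{proof}

\subsection{Propagation of compactness}

\begin{proposition}\label{prop}
Assume that $\theta<1$ or $\gamma>1$. Let $m_n=\chi_nm_n$ be approximate solutions with
\[
 D_n+|\Pi_n|\to0,\qquad\E_{D_n}(m_n(0))\le C,\qquad m_n(0)-\chi_nm^I\to0\ \text{ in }L^2,
\]
where $m^I\in L^{2\gamma}$. Then there is $m\in C([0,\infty);L^2)$ such that, along a subsequence,
\[
 m_n-\chi_nm\to0\quad\text{in }C([0,T];L^2)\text{ for every }T>0 .
\]
If $\theta=1$ and $\limsup\E_{D_n}(m_n(0))\le\E_0(m^I)$, then $m$ is a relaxed solution with datum
$m^I$.
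\end{proposition}

\begin{proof}
\emph{Step 1: weak limits.} The energy inequality bounds $m_n$ in $L^\infty(0,\infty;L^{2\gamma})$,
$D_n\nabla m_n$ in $L^\infty(0,\infty;L^2)$ and $\partial_tm_n$ in $L^2((0,\infty)\times\Omega)$. So
$m_n$ and $|m_n|^2$ are equicontinuous in time, with values in $L^2$ and $L^1$ respectively. By the
Arzel\`a--Ascoli theorem, along a subsequence,
\begin{equation}\label{weakt}
 m_n(t_n)\wto\theta m(t),\qquad|m_n(t_n)|^2\wsto\theta|m(t)|^2+\delta(t)
 \qquad\text{whenever }t_n\to t .
\end{equation}
Here $\partial_tm\in L^2((0,\infty)\times\Omega)$, $m(0)=m^I$, $\delta(0)=0$, and $\delta$ is weakly
continuous in $t$. Since $\|m_n(t_n)-\chi_nm(t)\|_2^2\to\delta(t)(\overline\Omega)$, the first
assertion amounts to $\delta\equiv0$.

\emph{Step 2: the distribution of pressures and velocities.} Let
$Y=\cK\times H^{-2}(\R^d)^d\times H^{-2}(\R^d)\times[0,\infty)$, with points $(p,u,z,N)$. Let
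$\nu^n_t$ be the measures associated with $m_n$, and let $u_n=u_n(t,p)$ be the velocity
\eqref{velocity}, extended by zero outside $\Omega$. Denote by $\lambda^n$ the image of
$\dd\nu^n_t(p)\dd t$ under
\[
 (t,p)\mapsto\big(t,\,p,\,u_n,\,m_n(t)\cdot u_n,\,\|u_n\|_2\big)\in[0,\infty)\times Y .
\]
We have $\int N^2\dd\lambda^n\le C$. Moreover, $\lambda^n$-a.e.,
\begin{equation}\label{N}
 \|u\|_2\le N,\qquad|z|(\overline\Omega)\le CN .
\end{equation}
Bounded sets of measures on $\overline\Omega$ are relatively compact in $H^{-2}(\R^d)$. Hence the
$\lambda^n$ are tight on each $[0,T]\times Y$. A subsequence converges narrowly on all these sets to a
measure $\lambda=\dd\lambda_t\dd t$, where the $\lambda_t$ are probability measures on $Y$ and
$\int N^2\dd\lambda\le C$. Let $\nu_t$ be the marginal of $\lambda_t$ on $\cK$.

Each neighborhood of a point of $\operatorname{supp}\lambda$ has positive $\lambda^n$-measure for large
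$n$. So every $(t,p,u,z,N)\in\operatorname{supp}\lambda$ is a limit of points
$(t_n,p_n,u_n,m_n(t_n)\cdot u_n,\|u_n\|_2)$ with $p_n\in\cP(m_n(t_n))$ and $u_n=u_n(t_n,p_n)$. By
\eqref{weakt}, Lemma~\ref{lem:osc}(ii) applies to the sequence $m_n(t_n)$. Thus its conclusions, with
$m=m(t)$ and $\delta=\delta(t)$, hold at every point of $\operatorname{supp}\lambda$. So does
\eqref{N}.

\emph{Step 3: Gronwall's lemma at fixed $x$.} We integrate the identities
$\partial_tm_n=\int u_n\dd\nu^n_t$ and $\partial_t|m_n|^2=2\int m_n\cdot u_n\dd\nu^n_t$ over $(0,t)$
and test them with smooth functions of $x$. The integrands are uniformly integrable, by \eqref{N} and
the bound on $\int N^2\dd\lambda^n$. In the limit we obtain
\begin{equation}\label{evol}
 \theta\,\partial_tm=\int u\dd\lambda_t,\qquad
 \delta(t)=2\int_0^t\!\!\int\big(z-m(s)\cdot u\big)\dd\lambda_s\dd s .
\end{equation}
The singular part of $z$ is nonpositive. Hence, for $t\le T$,
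\[
 0\le\delta(t)\le H:=2\int_0^T\!\!\int|z^{\ac}-m(s)\cdot u|\dd\lambda_s\dd s\in L^1(\Omega).
\]
So $\delta(t)$ is a function, and \eqref{key} gives, for a.e.\ $(t,x)$,
\[
 \delta(t,x)\le\int_0^t\Lambda(s,x)\,\delta(s,x)\dd s,\qquad
 \Lambda(s,x):=4(1+|m(s,x)|)^3\int|\nabla p(x)|^2\dd\nu_s(p).
\]
For a.e.\ $x$, the function $m(\cdot,x)$ is bounded on $[0,T]$, because $\partial_tm\in L^2$. The last
factor of $\Lambda$ is integrable on $(0,T)\times\Omega$, because $\cK$ is bounded in $H^1_0$.
Therefore, for a.e.\ $x$, we have $\Lambda(\cdot,x)\in L^1(0,T)$ and $\delta(\cdot,x)\le H(x)<\infty$.
Gronwall's lemma gives $\delta=0$ a.e., and by continuity $\delta(t)=0$ for all $t$.

\emph{Step 4: the case $\theta=1$.} By Lemmas~\ref{lem:P}(iii) and \ref{lem:osc}(ii), we now have
$p\in\cP(m(t))$ and $u=f(m(t),\nabla p)$ on $\operatorname{supp}\lambda$. So $\nu_t(\cP(m(t)))=1$ for
a.e.\ $t$, and \eqref{evol} gives \eqref{rel1}. To prove \eqref{rel2}, average the energy inequality
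for $m_n$ over a time interval. The first term is lower semicontinuous and the second converges. For
the third we use the lower semicontinuity of integrals of $N^2$ under narrow convergence, together
with $\|u\|_2\le N$. Shrinking the interval gives \eqref{rel2} for a.e.\ $t$.
\end{proof}

\subsection{Existence of relaxed and weak solutions for $\gamma>1$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take Galerkin solutions with data $\Pi_nm^I$, where $|\Pi_n|\to0$. By Lemma~\ref{lem:P}(iv),
Proposition~\ref{prop} applies with $\theta=1$ and yields a relaxed solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
For $k\ge1$, let $F_k$ be the set of data in $L^{2\gamma}$ that have a relaxed solution with
$\diam\cP(m(t))\ge1/k$ for some $t\le k$. We show that $F_k$ is closed and has empty interior. The set
$\cG=L^{2\gamma}\setminus\bigcup_kF_k$ then has the required properties, by Baire's theorem and
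\eqref{single}.

Consider any sequence $m_n^I\in F_k$. The sets $\cP(m)$ are compact, so there are relaxed solutions
$m_n$ with these data, times $t_n\le k$ and pressures $p_n,p_n'\in\cP(m_n(t_n))$ with
$\|p_n-p_n'\|_2\ge1/k$. Along a subsequence, $t_n\to t$, $p_n\to p$ and $p_n'\to p'$, where
\begin{equation}\label{apart}
 \|p-p'\|_2\ge1/k .
\end{equation}

Suppose that $m_n^I\to m^I$ in $L^{2\gamma}$. By Lemma~\ref{lem:P}(iv) and Proposition~\ref{prop} with
$\theta=1$, a subsequence of $m_n$ converges to a relaxed solution $m$ with datum $m^I$.
Lemma~\ref{lem:P}(iii) gives $p,p'\in\cP(m(t))$. Thus $F_k$ is closed.

Suppose next that $m^I$ is an interior point of $F_k$. By the last identity in \eqref{HS}, we can fix
$\theta<1$ so close to $1$ that $m_n^I:=\chi_nm^I\in F_k$ for all $n$. By \eqref{zero},
$m_n=\chi_nm_n$. Proposition~\ref{prop} gives $m_n(t_n)-\chi_nm(t)\to0$ in $L^2$ along a subsequence.
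By Lemma~\ref{lem:osc}(i), both $p$ and $p'$ solve \eqref{hom} with $m=m(t)$. Hence $p=p'$, which
contradicts \eqref{apart}.
\end{proof}

\subsection{Existence of weak solutions for $\gamma\ge1$}

For $\gamma=1$ the fluxes are bounded only in $L^1$, and Proposition~\ref{prop} requires $\theta<1$.
We therefore perforate the datum infinitely often, keeping all earlier shells at each step. The next
lemma describes one step.

\begin{lemma}\label{lem:step}
Let $\gamma\ge1$, $\theta<1$, $T>0$ and $\mu\in L^{2\gamma}$. Let $\cM_n$ be the $L^2$ closure of the
set of all values $m(t)$, $t\le T$, of Galerkin solutions with
\[
 |\Pi|\le1/n,\qquad m=\chi_nm,\qquad\|m(0)-\chi_n\mu\|_{2\gamma}\le1/n .
\]
For every $\eta>0$ and all sufficiently large $n$, the set $\cM_n$ lies within distance $\eta$ of a
compact subset of $L^2$, and $\diam\cP(y)\le\eta$ for all $y\in\cM_n$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop}, every sequence $y_i\in\cM_{n_i}$ with $n_i\to\infty$ has a subsequence along
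which $y_i-\chi_{n_i}v\to0$ in $L^2$, for some $v\in L^2$. Let $\cC$ be the set of all $v$ that arise
in this way. Arguing by contradiction, we see that $\cM_n$ lies within distance $\eta$ of $\chi_n\cC$
for large $n$. By Lemma~\ref{lem:osc}(i), all admissible pressures of such a subsequence converge to
the solution of \eqref{hom} with $m=v$. This gives the bound on $\diam\cP(y)$, again by contradiction.

It remains to show that $\cC$ is compact. Given $v_i\in\cC$, choose $n_i\to\infty$ and
$y_i\in\cM_{n_i}$ with
\[
 \|y_i-\chi_{n_i}v_i\|_2+\|(\chi_{n_i}-\theta)v_i\|_{H^{-1}}
 +\Big|\int_\Omega(\chi_{n_i}-\theta)|v_i|^2\dd x\Big|\le\frac1i .
\]
Along a subsequence, $\chi_{n_i}(v_i-v)\to0$ in $L^2$ for some $v\in\cC$. It follows that $v_i\to v$ in
$H^{-1}$ and $\|v_i\|_2\to\|v\|_2$. Hence $v_i\to v$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Set $\mu_0=m^0$ and $n_0=1$. Given $\mu_{k-1}$ and $n_{k-1}$, choose $\theta_k<1$ such that
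$(1-\theta_k)|\Omega|<2^{-k}\eps$, and such that $\|m^0\|_{L^{2\gamma}(B)}\le2^{-k}/n_{k-1}$ for every
set $B$ of measure $(1-\theta_k)|\Omega|$. Apply Lemma~\ref{lem:step} with $\theta=\theta_k$, $T=k$,
$\mu=\mu_{k-1}$ and $\eta=1/k$, and fix an index $n_k>n_{k-1}$ for which its conclusion holds. Denote
the corresponding $\chi_{n_k}$ and $\cM_{n_k}$ by $\chi^k$ and $\cM^k$, and put
$\mu_k=\chi^k\mu_{k-1}$.

Let $E=\bigcap_k\{\chi^k=1\}$ and $m^I=\mathbf 1_Em^0$. Then $|\Omega\setminus E|<\eps$, and
$\|m^I-\mu_k\|_{2\gamma}\le1/(2n_k)$ for $k\ge1$. Choose partitions with $|\Pi_l|\le1/l$ such that
$\chi^1,\dots,\chi^l$ are constant on the cells of $\Pi_l$. Let $m_l$ be the Galerkin solution with
datum $\Pi_lm^I$. By \eqref{zero}, $m_l=\chi^km_l$ for $l\ge k$. Since $\Pi_lm^I\to m^I$ in
$L^{2\gamma}$, for each $k$ and all large $l$ we have
\[
 m_l(t)\in\cM^k\qquad\text{for all }t\le k .
\]
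Hence $\{m_l(t)\}_l$ is totally bounded in $L^2$ for each $t$. The $m_l$ are equicontinuous in time, so
a subsequence converges in $C([0,T];L^2)$, for every $T$, to some $m$.

We have $m(t)\in\cM^k$ for all $k\ge t$, so $\diam\cP(m(t))=0$. By Lemma~\ref{lem:P}(iii), at each
time $\nabla p[m_l]\to\nabla p[m]$ and $m_l\cdot\nabla p[m_l]\to m\cdot\nabla p[m]$ in $L^2$. Thus
$\Pi_lf(m_l,\nabla p[m_l])\to f(m,\nabla p[m])$ in $L^1$ at each time, with a uniform bound, and
\eqref{gal} passes to the limit. Lower semicontinuity and Lemma~\ref{lem:P}(iv) give \eqref{energy}.
The continuity of $\nabla p$ and $m\cdot\nabla p$ in time follows from Lemma~\ref{lem:P}(iii).
\end{proof}

\section{The limit $D\to0$ in two and three dimensions}\label{sec:limit}

For $D>0$ the pressure is unique, by Lemma~\ref{lem:P}(ii). In particular, the solutions of
\cite[Theorem 1]{HMP} are weak solutions in the sense used here. They are strongly compact as
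$D\to0$, without any $BV$ bound.

\begin{theorem}[Vanishing diffusion]\label{thm:limit}
Let $\gamma>1$, $S\in L^2(\Omega)$ and $m^I\in L^{2\gamma}(\Omega)^d$. Let $m_n$ be global weak
solutions with diffusivities $D_n\downarrow0$, such that $m_n(0)\to m^I$ in $L^{2\gamma}$ and
$D_n\nabla m_n(0)\to0$ in $L^2$. Then, along a subsequence,
\[
 m_n\to m\quad\text{in }C([0,T];L^2)\text{ for every }T>0,
\]
where $m$ is a relaxed solution with datum $m^I$. Suppose in addition that $m^I\in\cG$, or that $m$ is
bounded on $[0,T]\times\Omega$. Then $m$ is a weak solution with $D=0$ on $[0,T]$, and
$p[m_n]\to p[m]$ in $C([0,T];H^1_0)$.
\end{theorem}

The hypotheses on $m_n(0)$ hold for a fixed datum in $H^1_0\cap L^{2\gamma}$. They also hold for
sufficiently slow regularizations of any datum in $L^{2\gamma}$.

\begin{proof}
By Lemma~\ref{lem:P}(iv), $\limsup\E_{D_n}(m_n(0))\le\E_0(m^I)$. The first assertion is thus
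Proposition~\ref{prop} with $\theta=1$. Under either additional hypothesis we have
$\cP(m(t))=\{p[m(t)]\}$ for $t\le T$, by the definition of $\cG$ or by Lemma~\ref{lem:P}(ii). So
\eqref{single} applies. Finally, Lemma~\ref{lem:P}(iii) gives $p[m_n(t_n)]\to p[m(t)]$ in $H^1_0$
whenever $t_n\to t$ in $[0,T]$. Since $p[m]$ is continuous in time, the convergence is uniform.
\end{proof}

\section{Strong solutions and uniqueness}\label{sec:strong}

A \emph{strong solution} on $[0,T]$ is a function $\bar m\in W^{1,1}(0,T;L^2)$, bounded on
$[0,T]\times\Omega$, which solves \eqref{eq2} with $D=0$ and $p=p[\bar m]$, and for which
$\nabla p[\bar m]\in L^2(0,T;L^\infty)$.

\begin{theorem}[Weak--strong uniqueness]\label{thm:ws}
Let $\gamma\ge1$. If $m^I$ has a strong solution on $[0,T]$, then every relaxed solution with datum
$m^I$ coincides with it on $[0,T]$. A strong solution exists for some $T>0$ if $S\in L^\infty$ and
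$m^I\in C^\alpha(\overline\Omega)^d$ with $0<\alpha<1$.
\end{theorem}

\begin{proof}
Let $m$ be the relaxed solution, $\bar m$ the strong one, $\bar p=p[\bar m]$ and $A=\sup|\bar m|$. Fix
a time at which $\bar p$ is Lipschitz, and let $p\in\cP(m)$ have flux $j$. We have
\[
 \int_\Omega j\cdot\nabla(p-\bar p)\dd x\le\int_\Omega S(p-\bar p)\dd x
 =\int_\Omega(I+\bar m\otimes\bar m)\nabla\bar p\cdot\nabla(p-\bar p)\dd x .
\]
So the quantity $Q$ of Lemma~\ref{lem:alg}, formed with $(m,\nabla p)$ and $(\bar m,\nabla\bar p)$, has
nonpositive integral. Integrating \eqref{alg2} in $x$ and with respect to $\nu_t$, we get
\[
 \frac{\mathrm d}{\mathrm dt}\|m-\bar m\|_2^2\le4(1+A)^3\|\nabla\bar p\|_\infty^2\|m-\bar m\|_2^2 .
\]
Gronwall's lemma gives $m=\bar m$.

The existence statement is standard; compare \cite{FCP} for a scalar model. By the Schauder estimates
\cite[Theorems 8.33 and 8.34]{GT}, the map $m\mapsto\nabla p[m]$ sends bounded sets of $C^\alpha$ to
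bounded sets of $C^\alpha$. By Lemma~\ref{lem:P} and interpolation, it is continuous on such sets for
the uniform norm. For small $T$, the map $m\mapsto m^I+\int_0^tf(m,\nabla p[m])\dd s$ is therefore a
continuous and compact map of the closed convex set
\[
 \big\{m\in C([0,T]\times\overline\Omega)^d:\ \|m(t)\|_{C^\alpha}\le\|m^I\|_{C^\alpha}+1
 \text{ for all }t\big\}
\]
into itself. Schauder's theorem provides a fixed point.
\end{proof}

Consequently, the whole sequence in Theorem~\ref{thm:limit} converges on every interval on which a
strong solution exists.

\section{Outlook and open problems}

Three questions about the case $D=0$ are not settled by these results.

\begin{itemize}
\item Does every datum, or every smooth datum, have a global solution with a single pressure? Smooth
functions form a meagre subset of $L^{2\gamma}$, so Theorem~\ref{thm:main}(b) does not decide this.
Its proof does give, for each $k$, an $L^{2\gamma}$-dense set of smooth data whose admissible pressures
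differ by less than $1/k$ up to time $k$.
\item Do Theorem~\ref{thm:main}(a) and Theorem~\ref{thm:limit} hold for $\gamma=1$? Without shells,
our estimates do not prevent $|m|^2$ from concentrating on a null set in this case.
\item Are the solutions unique for generic data? A positive answer would remove the subsequence from
Theorem~\ref{thm:limit} for such data.
\end{itemize}

\end{document}
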